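\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\renewcommand\S{\mathbb S}
\newcommand\A{\mathbb A}
\newcommand\C{\mathcal C}
\newcommand\ol[1]{\overline{#1}}
\newcommand\adhit{\triangleright}
\newcommand\inv{^{-1}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}
\title[Positivity of higher indicators]{Positivity of higher Frobenius-Schur indicators for fusion categories associated to symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
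\subjclass[2010]{18D10,16T05,20C15,20C30}
\keywords{Fusion category, Hopf algebra, Frobenius-Schur indicator, root enumerator}
\begin{abstract}
We show that the Frobenius-Schur indicators of every degree are nonnegative integers in the fusion category attached to any Young subgroup of $\S_n$. For the subgroup generated by an $n$-cycle this holds if and only if $n$ is squarefree, $4$ or $8$; we also decide it for each single degree, apart from certain degrees when $n$ is a power of two. For the even part of a Young subgroup we prove nonnegativity in all odd degrees, and we find all simple objects with second indicator $-1$. These results extend, and in one case correct, results of Schauenburg in degree two. They also prove his conjecture on null indicator double cosets.
\end{abstract}
\maketitle

\section{Introduction}

A subgroup $H$ of a finite group $G$ defines the fusion category $\C(G,H)$ of $G$-graded $\CC H$-bimodules. Schauenburg \cite{Sch2} showed that the second Frobenius-Schur indicators of the simple objects of $\C(\S_n,H)$ are $0$ or $1$ when $H$ is a naturally embedded $\S_\ell$ or $\A_\ell$, or when $H$ is generated by an $n$-cycle and $4\nmid n$. His results generalize work of Jedwab-Montgomery \cite{JM} and Timmer \cite{Tim} on bismash product Hopf algebras. Later, Hayashi \cite{Hay} used the second indicators for Young subgroups to count the involutions in their cosets, and Orlinsky \cite{Orl} showed that the value $-1$ occurs for the $n$-cycle whenever $4\mid n$ and $n\geq12$.

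We ask what remains of this in arbitrary degree. The model is Scharf's theorem \cite{Scharf} that all higher indicators of the group $\S_n$ are nonnegative. For $\S_\ell\subset\S_n$ the higher indicators are known to be integers, and the values computed in \cite{Sch1} are nonnegative. Our main result, Theorem~\ref{thm:main}, proves nonnegativity in every degree for every subgroup of $\S_n$ that contains the cycles of its elements, in particular for every Young subgroup. It does so by writing each indicator as a sum of multiplicities. The linear characters involved are those used by Scharf. The point is that his identity already holds on each coset of the group generated by the cycles of a single permutation, so that it can be restricted to a coset of $H$.

For the $n$-cycle the answer is arithmetic. With the exception of some cases where $n$ is a power of two, the $m$-th indicators are all nonnegative integers exactly when no prime divides $m$ and divides $n$ to a higher power than $m$ (Theorem~\ref{thm:cyclic}). The alternating groups and the twisted symmetric groups of \cite{Sch2,Tim} are even parts of Young subgroups. For this whole class we prove nonnegativity in odd degrees and settle degree two (Theorems~\ref{thm:odd} and \ref{thm:evenyoung}).

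Two questions remain open. We do not prove nonnegativity for $\A_\ell\subset\S_n$ in even degrees $m\geq4$; we only reduce it to an inequality for ordinary characters of symmetric groups (Proposition~\ref{prop:reduction}). For the $n$-cycle with $n=2^b\geq16$, part (4) of Theorem~\ref{thm:cyclic} leaves some degrees undecided.

\section{Preliminaries}

We write $g\adhit x=gxg\inv$, compose permutations from right to left, and take $m\geq1$. The simple objects of $\C(G,H)$ are given by pairs $(g,\chi)$, where $g$ runs through representatives of $H\backslash G/H$ and $\chi$ through the irreducible characters of $S=S(g)=H\cap g\adhit H$. The group $S$ acts on $gH$ by conjugation. For $y\in gH$ we have $C_H(y)\subset S$; in particular $y^m\in H$ implies $y^m\in S$. By \cite[Thm.~4.1]{Sch1},
\begin{equation}\label{eq:nu}
\nu_m(g,\chi)=\frac1{|S|}\sum_{\substack{y\in gH\\y^m\in H}}\ol\chi(y^m)=\langle\theta_{m,g},\chi\rangle_S,
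\end{equation}
where $\theta_{m,g}$ is the class function on $S$ given by
\[\theta_{m,g}(z)=|\{y\in gH\mid y^m=z\}|.\]
We also use \eqref{eq:nu} for reducible $\chi$. Indicators are traces of operators of finite order \cite{NS}, and hence algebraic integers.

Call $\C(G,H)$ \emph{$m$-positive} if the $m$-th indicators of all its simples are nonnegative integers. Equivalently, each $\theta_{m,g}$ is a character or zero. Extending the terminology of \cite{Sch2,Tim}, call $HgH$ \emph{null in degree $m$} if $\nu_m(g,\chi)=0$ for all $\chi$.

For $y\in\S_n$ the centralizer $C(y)$ is a product of wreath products $C_L\wr\S_{a_L}$. Let $\omega_y$ be its linear character that sends each $L$-cycle of $y$ to $\exp(2\pi i/L)$ and is trivial on the groups $\S_{a_L}$. Thus $\omega_y(z)$ is a product over the orbits of $\langle y,z\rangle$. An orbit made up of $r$ cycles of $y$ of length $L$, on which $z^r=y^b$, contributes $\exp(2\pi ib/L)$. In particular $\omega_{x\adhit y}(x\adhit z)=\omega_y(z)$.

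Finally, let $Y\subset\S_n$ be a Young subgroup with blocks $B_1,\dots,B_r$ of sizes $\alpha_1,\dots,\alpha_r$; singletons count as blocks. For $g\in\S_n$ put $B_{ij}=B_i\cap gB_j$ and $a_{ij}=|B_{ij}|$. Then
\[T:=Y\cap g\adhit Y=\prod_{i,j}\Sym(B_{ij}).\]
The map $g\mapsto(a_{ij})$ identifies $Y\backslash\S_n/Y$ with the set of nonnegative integer matrices whose row and column sums are the $\alpha_i$. The irreducible characters of $T$ are the products of characters $\chi^{\lambda_{ij}}$ with $\lambda_{ij}\vdash a_{ij}$. We denote the transpose of a partition $\lambda$ by $\lambda'$.

\section{General Results}

Summed over all cosets, the following identity is Scharf's theorem \cite{Scharf}; see also \cite[Section 2.3]{AHR}.

\begin{Lem}\label{lem:coset}
Let $z\in\S_n$, let $B_z$ be the group generated by the cycles of $z$, and let $X$ be a coset of $B_z$ in $C(z)$. Then
\[|\{y\in X\mid y^m=z\}|=\sum_{\substack{y\in X\\y^m=e}}\omega_y(z).\]
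\end{Lem}
\begin{proof}
The set $X$ consists of all elements of $C(z)$ that induce one given permutation $\pi$ of the cycles of $z$, fixed points included. Both sides are products over the cycles of $\pi$. So we may assume that $z$ consists of $d$ cycles of length $k$, which $\pi$ permutes cyclically. If $d\nmid m$, both sides vanish. Let $m=df$.

Each $y\in X$ satisfies $y^d=z^c$ for a unique $c\in\Z/k$. Multiplying $y$ by one cycle of $z$ increases $c$ by one, so each $c$ arises from $k^{d-1}$ elements. The equation $y^m=z$ says $fc=1$. Hence the left side is $k^{d-1}$ if $\gcd(f,k)=1$, and zero otherwise.

The equation $y^m=e$ says that the additive order $o$ of $c$ divides $\gcd(f,k)$. Write $c=vk/o$, and let $v'$ be inverse to $v$ modulo $o$. Then $y$ has $k/o$ cycles of length $do$, and $z^{k/o}=y^{dv'}$. Thus $\omega_y(z)=\exp(2\pi iv'/o)$. The primitive $o$-th roots of unity sum to $\mu(o)$, so the right side is $k^{d-1}\sum_{o\mid\gcd(f,k)}\mu(o)$. This equals the left side.
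\end{proof}

A subgroup $H\subset\S_n$ is \emph{cycle-closed} if $B_z\subset H$ for all $z\in H$. Products of symmetric groups and of groups generated by a cycle of prime length, with disjoint supports, are cycle-closed. Cameron \cite{Cam} showed that there are no others.

\begin{Thm}\label{thm:main}
Let $H\subset\S_n$ be cycle-closed. Then $\C(\S_n,H)$ is $m$-positive for every $m$. More precisely, let $g\in\S_n$, and let $R$ represent the orbits of $S(g)$ acting by conjugation on $\{y\in gH\mid y^m=e\}$. Then
\begin{equation}\label{eq:main}
\nu_m(g,\chi)=\sum_{y\in R}\langle\omega_y,\chi\rangle_{C_H(y)}
\end{equation}
for all $\chi\in\Irr(S(g))$. The double coset $HgH$ is null in degree $m$ if and only if $gH$ contains no solution of $y^m=e$.
\end{Thm}
\begin{proof}
Let $z\in S$. Every $m$-th root of $z$ lies in $C(z)$. Since $B_z\subset H\cap C(z)$, the set $gH\cap C(z)$ is a union of cosets of $B_z$. Lemma~\ref{lem:coset} gives
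\[\theta_{m,g}(z)=\sum_{\substack{y\in gH\cap C(z)\\y^m=e}}\omega_y(z).\]
The stabilizer of $y\in gH$ in $S$ is $C_H(y)$. The terms belonging to the orbit of $y$ therefore add up to $\Ind_{C_H(y)}^S(\omega_y)(z)$. Hence $\theta_{m,g}=\sum_{y\in R}\Ind_{C_H(y)}^S\omega_y$, which is zero only if $R$ is empty. Frobenius reciprocity yields \eqref{eq:main}.
\end{proof}

Cyclic subgroups call for a different tool. In degree two the following calculation appears in the proof of \cite[Thm.~4.7]{Sch2}.

\begin{Lem}\label{lem:cyclic}
Let $H\subset G$ be cyclic, $g\in G$ and $\chi\in\Irr(S)$. There is an integer $u$ with $g\inv\adhit x=x^u$ for all $x\in S$. Put $N=1+u+\dots+u^{m-1}$. If $\chi^N\neq1$, then $\nu_m(g,\chi)=0$. If $\chi^N=1$, then
\begin{equation}\label{eq:cyclic}
\nu_m(g,\chi)=\sum_{\substack{yS\subset gH\\y^m\in S}}\ol\chi(y^m).
\end{equation}
Each term of this sum is an $m$-th root of unity and does not depend on the representative $y$.
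\end{Lem}
\begin{proof}
The subgroups $g\inv\adhit S$ and $S$ of $H$ have the same order, so they coincide. Since $H$ is abelian, all $y\in gH$ act on $S$ as $g$ does, and $(yx)^m=y^mx^N$ for $x\in S$. Summing \eqref{eq:nu} over each coset $yS$ gives the formulas and the independence of $y$. If $z=y^m\in S$, then $z^u=z$, so $\chi(z)^m=\chi(z)^N=1$.
\end{proof}

\section{Examples}

Our first example extends the nonnegativity in \cite[Thm.~4.2]{Sch2} to all degrees and all Young subgroups.

\begin{Thm}\label{thm:young}
If $Y\subset\S_n$ is a Young subgroup, for instance $Y=\S_\ell$, then all indicators of all simple objects of $\C(\S_n,Y)$ are nonnegative integers.
\end{Thm}
\begin{proof}
Young subgroups are cycle-closed.
\end{proof}

For an exact factorization $G=HQ$, the category $\C(G,H)$ is the module category of the bismash product $\CC^Q\#\CC H$ \cite{Sch0}. So the theorem covers all higher indicators of the Hopf algebras $\CC^Q\#\CC\S_{n-k}$, with $Q$ sharply $k$-transitive, studied in \cite{JM,Tim}.

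The case $m=2$ of the next result was conjectured in \cite[Rem.~4.3]{Sch2}.

\begin{Cor}
Fix $m$. The proportion of the double cosets of $\S_\ell$ in $\S_{\ell+k}$ that are null in degree $m$ tends to $1$ as $k\to\infty$, uniformly in $\ell$.
\end{Cor}
\begin{proof}
Let $K=\{\ell+1,\dots,\ell+k\}$. The matrix $(a_{ij})$ of $g$ carries the same information as the partial injection $K\cap g\inv K\to K$ induced by $g$. In particular there are at least $k!$ double cosets.

A partial injection splits into cycles and chains. A non-null double coset contains some $y$ with $y^m=e$, so its cycles and chains have at most $m$ points each. By the exponential formula, the number of such partial injections is $k!$ times the coefficient of $x^k$ in $\exp\left(\sum_{d\leq m}(x^d/d+x^d)\right)$. This function is entire, so its coefficients tend to zero.
\end{proof}

We turn to the even parts of Young subgroups. They include $\A_\ell$, and also the group $\tilde\S_{n-2}=(\S_2\times\S_{n-2})\cap\A_n$ of \cite{Sch2,Tim}. If $H=Y\cap\A_n$, then $S=T\cap\A_n$ and $gH=\{y\in gY\mid\sgn y=\sgn g\}$. Hence $\theta_{m,g}$ is invariant under conjugation by $T$.

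\begin{Thm}\label{thm:odd}
Let $Y\subset\S_n$ be a Young subgroup and $H=Y\cap\A_n$. All indicators in $\C(\S_n,H)$ are integers, and $\C(\S_n,H)$ is $m$-positive for every odd $m$.
\end{Thm}
\begin{proof}
Each $z\in S$ is conjugate in $T$ to every generator of $\langle z\rangle$. Thus \eqref{eq:nu} is Galois invariant, and it is an algebraic integer.

Let $m$ be odd. Then every $m$-th root of an element of $H$ is even. If $g$ is odd, it follows that $\theta_{m,g}=0$. If $g$ is even, $\theta_{m,g}$ is the restriction to $S$ of the corresponding function for $Y$, which is a character or zero by Theorem~\ref{thm:young}.
\end{proof}

For degree two we need the numbers
\[\delta(\lambda)=\frac1{a!}\sum_{y\in\S_a}\sgn(y)\chi^\lambda(y^2),\qquad\lambda\vdash a.\]
It is classical that $\delta(\lambda)=0$ if $\lambda\neq\lambda'$, and that $\delta(\lambda)=(-1)^{(a-d)/2}$ if $\lambda=\lambda'$ has $d$ diagonal boxes. Indeed, for $a\geq2$ the number $1+\delta(\lambda)$ is the second indicator of the orthogonal character $\chi^\lambda|_{\A_a}$. This character is irreducible if $\lambda\neq\lambda'$. Otherwise it has two distinct constituents, which are real valued exactly when $(a-d)/2$ is even \cite[Section 2.5]{JK}. In particular, $\delta$ omits the value $-1$ on the partitions of $a$ exactly when $\A_a$ is ambivalent. By \cite{Ber} this means $a\in\{0,1,2,5,6,10,14\}$.

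\begin{Prop}\label{prop:minusone}
Let $H=Y\cap\A_n$ and $g\in\S_n$. Let $\chi\in\Irr(T)$ be given by partitions $\lambda_{ij}$, and let $\psi$ be an irreducible constituent of $\chi|_S$. Then $\nu_2(g,\psi)=-1$ if and only if
\begin{enumerate}
\item $\lambda_{ji}=\lambda_{ij}'$ for all $i,j$, including $i=j$;
\item $\lambda_{ij}\neq\lambda_{ij}'$ for some $i,j$; and
\item $\sgn(g)\prod_i\delta(\lambda_{ii})\prod_{i<j}(-1)^{a_{ij}}=-1$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $T$ is trivial, then the indicator is nonnegative and (2) fails. So assume $[T:S]=2$.

The set $Z=\{y\in gY\mid y^2\in Y\}$ consists of the permutations with $yB_{ij}=B_{ji}$ for all $i,j$. If $(a_{ij})$ is not symmetric, then $Z$ is empty, the indicator is zero, and (1) fails. Otherwise $\nu_2(g,\chi|_S)=\nu^++\sgn(g)\nu^-$, where
\[\nu^+=\frac1{|T|}\sum_{y\in Z}\chi(y^2),\qquad\nu^-=\frac1{|T|}\sum_{y\in Z}\sgn(y)\chi(y^2).\]
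Both sums factor over the sets $B_{ii}$ and the sets $B_{ij}\cup B_{ji}$ with $i<j$. The set $B_{ii}$ contributes $1$ to $\nu^+$ and $\delta(\lambda_{ii})$ to $\nu^-$. On $B_{ij}\cup B_{ji}$, an element $y$ is a pair of bijections $u\colon B_{ij}\to B_{ji}$ and $v\colon B_{ji}\to B_{ij}$. Its square is $(vu,uv)$, and its sign is $(-1)^{a_{ij}}\sgn(vu)$. By orthogonality,
\[\nu^+=\prod_{i<j}[\lambda_{ji}=\lambda_{ij}],\qquad
\nu^-=\prod_i\delta(\lambda_{ii})\prod_{i<j}(-1)^{a_{ij}}[\lambda_{ji}=\lambda_{ij}'],\]
where a bracket is $1$ if its content is true and $0$ otherwise. (The formula for $\nu^+$ is the case of the Young subgroup itself; compare \cite{Hay}.)

Suppose that (2) fails. Then $\nu^-\neq0$ implies $\nu^+=1$, so $\nu_2(g,\chi|_S)\geq0$. The constituents of $\chi|_S$ are conjugate under $T$ and thus have equal indicators. Hence $\nu_2(g,\psi)\geq0$.

Suppose that (2) holds. Then $\psi=\chi|_S$. Moreover $\nu^-\neq0$ is equivalent to (1), and in that case $\nu^+=0$. The claim follows.
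\end{proof}

The following classification contains \cite[Thms.~4.5, 4.6]{Sch2}.

\begin{Thm}\label{thm:evenyoung}
Let $Y\subset\S_n$ be a Young subgroup. The category $\C(\S_n,Y\cap\A_n)$ is $2$-positive if and only if either $Y\cap\A_n$ is a naturally embedded alternating group, or $n=6$ and the block sizes of $Y$ are $(4,2)$ or $(2,2,2)$.
\end{Thm}
\begin{proof}
We may assume $Y\neq1$. Then each double coset of $Y$ contains elements of both signs, so (3) above can always be arranged. A self-transpose partition of $a$ exists if and only if $a\neq2$, and a partition that is not self-transpose exists if and only if $a\geq2$. So the value $-1$ occurs if and only if there is a symmetric nonnegative integer matrix with row sums $\alpha_i$, some off-diagonal entry at least $2$, and no diagonal entry equal to $2$.

No such matrix exists if at most one $\alpha_i$ exceeds $1$, which is the case of an alternating group. Nor does one exist for $(4,2)$ or $(2,2,2)$. In all other cases we construct one. To \emph{join} two parts $\alpha_i,\alpha_j$ by $c$ means to put $a_{ij}=a_{ji}=c$; the diagonal is then determined by the row sums. Let $s$ be the number of parts equal to $2$. First we make the following joins.
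\begin{itemize}
\item If $s=0$, choose parts $a\geq b\geq3$. Join them by $b$, or by $b-1$ if $a=b+2$.
\item If $s$ is odd and there is a part $a\notin\{1,2,4\}$, join it to a part $2$ by $2$.
\item If $s=1$ and all other parts are $1$ or $4$, then there is a part $4$ and a further part $a\in\{1,4\}$. Join this $4$ to the part $2$ by $2$, and to $a$ by $1$.
\item Let $s\geq3$ be odd, and let all other parts be $1$ or $4$. If there is such a part, join it to a part $2$ by $1$. If there is none, then $s\geq5$; join three of the parts pairwise by $1$.
\end{itemize}
In every case, including that of even $s>0$, an even number of parts $2$ remains untouched. Join these in pairs by $2$. The resulting matrix has the required properties.
\end{proof}

\begin{Cor}\label{cor:twisted}
Let $4\leq n\leq N$. The second indicator $-1$ occurs in $\C(\S_N,\tilde\S_{n-2})$ if and only if $(n,N)\neq(6,6)$. It occurs in $\C(\A_N,\tilde\S_{n-2})$ except precisely when $N=n\in\{4,5,6,9,10,14,18\}$ or $(n,N)\in\{(4,5),(9,10)\}$.
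\end{Cor}
\begin{proof}
The block sizes are $(2,n-2,1,\dots,1)$, so the first claim is a case of Theorem~\ref{thm:evenyoung}.

For the second, let $g$ be even. Conditions (1) and (2) of Proposition~\ref{prop:minusone} force $a_{12}=2$. If $N=n$, condition (3) asks for $\lambda\vdash n-4$ with $\delta(\lambda)=-1$. This gives the first list, and for $n$ outside that list it settles all $N$.

Let $n$ be in the list. For $N=n+1$ the only new possibility is $a_{23}=1$, which requires $\lambda\vdash n-5$ with $\delta(\lambda)=1$. The empty partition and the self-transpose hooks of sizes $1,5,9,13$ deal with $n=5,6,10,14,18$, and hence with all larger $N$ for these $n$. There is no such $\lambda$ for $n=4$. There is none for $n=9$ either, since $(2,2)$ is the only self-transpose partition of $4$, and $\delta((2,2))=-1$. Finally, for $n=4,9$ and $N\geq n+2$, take $a_{34}=1$ and let $\lambda_{22}$ be empty or $(3,1,1)$, respectively.
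\end{proof}

\begin{Rem}
The exceptional cases in Corollary~\ref{cor:twisted} differ from those in Theorems 4.9--4.11 of the March 2015 version of \cite{Sch2}. The smallest discrepancy can be checked directly. For $H=\langle(12)(34)\rangle\subset\S_4$ and $g=(1324)$, both elements of $gH$ square to $(12)(34)$. So the nontrivial character of $S=H$ has indicator $-1$. In the last case of the proof of Theorem 4.9 there, replacing $\sigma(12)$ by $\sigma$ should introduce a factor $\eta(-1)$.
\end{Rem}

We are unable to treat $\A_\ell$ in even degrees beyond two. The next result shows that the difficulty lies entirely in ordinary character theory.

\begin{Prop}\label{prop:reduction}
Let $m$ be even. The categories $\C(\S_n,\A_\ell)$ are $m$-positive for all $\ell\leq n$ if and only if
\begin{equation}\label{eq:ineq}
\Bigl|\sum_{y\in\S_r}\sgn(y)\chi(y^m)\Bigr|\leq\sum_{y\in\S_r}\chi(y^m)\quad\text{for all $r$ and all }\chi\in\Irr(\S_r).
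\end{equation}
\end{Prop}
\begin{proof}
Let $\rho_r^{\epsilon}(z)$ count the $m$-th roots of $z\in\S_r$ of sign $\epsilon$. Then \eqref{eq:ineq} says that $\langle\rho_r^\epsilon,\chi\rangle\geq0$ for both signs. The functions $\rho_r^{\pm1}$ vanish outside $\A_r$, and they restrict to the functions $\theta_{m,g}$ of $\C(\S_r,\A_r)$. So \eqref{eq:ineq} is necessary.

Conversely, let $Y=\S_\ell$, so that $T=\Sym(U)$ with $U=B_{11}$. Let $X$ be the set of those $x\in gY$ with $x^m=e$ that have no nontrivial cycle inside $U$. Let $U_x$ be the set of fixed points of $x$ in $U$. Membership in $gY$ depends only on the values outside $U$. Hence the elements $y\in gY$ with $y^m\in T$ are exactly the products $xy'$ with $x\in X$ and $y'\in\Sym(U_x)$, and this factorization is unique. The centralizer of $x$ in $T$ is $\Sym(U_x)$. Therefore $\theta_{m,g}$ is the restriction to $S$ of
\[\sum_x\Ind_{\Sym(U_x)}^T\rho_{|U_x|}^{\sgn(gx)},\]
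where $x$ runs through representatives of the $T$-orbits on $X$. By \eqref{eq:ineq} this is a nonnegative combination of irreducible characters. Integrality is part of Theorem~\ref{thm:odd}.
\end{proof}

Our last example is the group $C_n\subset\S_n$ generated by an $n$-cycle, which corresponds to the Hopf algebra $\CC^{\S_{n-1}}\#\CC C_n$. Let $v_p$ denote the $p$-adic valuation, and put $m_2=2^{v_2(m)}$. Call a prime $p$ \emph{critical} if $0<v_p(m)<v_p(n)$. For $m=2$ the following theorem is the combination of \cite[Thm.~4.7]{Sch2}, the computer calculation for $n=8$ reported there, and the result of Orlinsky \cite{Orl}.

\begin{Thm}\label{thm:cyclic}
Consider the $m$-th indicators of the simples in $\C(\S_n,C_n)$.
\begin{enumerate}
\item If no prime is critical, or if $n\in\{4,8\}$, they are all nonnegative integers.
\item If an odd prime is critical, one of them is not real.
\item If $2$ is critical and $n\notin\{8,2m_2\}$, one of them is negative.
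\item Let $n=2m_2\geq4$. If some odd number less than $n/4$ does not divide $m$, one of them is negative. If all odd numbers less than $n/2$ divide $m$, they are all nonnegative integers.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\S_n$ act on $\Z/n$, and let $H=C_n=\langle t\rangle$ with $t(i)=i+1$. Write $\theta=\theta_{m,g}$, and put $z=t^{n/2}$ if $n$ is even. We use two observations.

(A) \emph{If $y^m\in H$ has order divisible by $p^b$, where $b\geq1$, then $p^{b+v_p(m)}$ divides every cycle length of $y$, and hence divides $n$.} Indeed, all cycles of $y^m$ have the same length, and an $L$-cycle of $y$ splits into cycles of $y^m$ of length $L/\gcd(L,m)$.

(B) \emph{If $\theta$ is supported in $\{e,z\}$, then the numbers $\nu_m(g,\chi)$ are integers, and one of them is negative if and only if $\theta(z)>\theta(e)$.} Here $\theta(z)$ means $0$ if $z\notin S$. This follows from \eqref{eq:nu}, since a faithful character of $S$ takes the value $-1$ on $z$ when $z\in S$.

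\smallskip
\emph{No critical prime.} By (A), any $y^m\in H$ has order prime to $m$. So every term of \eqref{eq:cyclic} equals $1$.

\smallskip
\emph{An odd critical prime $p$.} Let $g(i)=i+p$ if $p\mid i$, and $g(i)=i$ otherwise. Then $g$ commutes with $t^p$. It fixes $1$ and $2$ but not $0$, so it is not affine and does not normalize $H$. Hence $S=\langle t^p\rangle$, and $N=m$ in Lemma~\ref{lem:cyclic}.

Since $p$ is critical, we can choose $\chi$ of order $p^{v_p(m)}$. Then $\zeta=\chi(t^m)$ has order $p$. For $0<j<p$ we have $(gt^j)^p=t^{p(j+1)}$, so $gt^jS$ contributes $\ol\zeta^{\,j+1}$ to \eqref{eq:cyclic}. The coset $gS$ contributes some $\epsilon\in\{0,1\}$, because $g^m$ has a fixed point. Thus $\nu_m(g,\chi)=\epsilon-\ol\zeta$, which proves (2).

\smallskip
From now on $2$ is critical, so $m$ and $k=n/m_2$ are even.

\smallskip
\emph{The case $k\geq6$.} For the moment let $k$ be any even number. For $D\subset\Z/k$ with characteristic function $c$, define $g_D(i)=-i+kc(i)$. The permutation $y=g_Dt^j$ satisfies $y^2(i)=i+k(c(-i)-c(i+j))$. Since $km/2\equiv n/2\pmod n$, we get
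\[y^m(i)=i+\tfrac n2\bigl(c(-i)-c(i+j)\bigr).\]
Consequently
\begin{equation}\label{eq:reflect}
y^m=e\iff j-D=D,\qquad y^m=z\iff j-D=(\Z/k)\setminus D,
\end{equation}
and $y^m\notin H$ in all other cases.

Now let $k=2l\geq6$ and $D=\{0,\dots,l-2\}\cup\{l\}$. The set $-1-D$ is the complement of $D$, so $\theta(z)>0$. A reflection $i\mapsto j-i$ preserving $D$ would preserve both of its runs of consecutive residues, as these have different lengths. This would give $j\equiv l-2$ and $j\equiv0\pmod k$, which is impossible. So $\theta(e)=0$, and (B) applies.

\smallskip
\emph{The case $k=4$, $n\geq16$.} Here $4\mid m$, $16\mid n$ and $2m\equiv n/2\pmod n$. Let $g(i)=i+\gamma(i)$, where $\gamma(i)=-4,4,8$ for $i\equiv0,4,6\pmod8$ respectively, and $\gamma(i)=0$ otherwise. Then $y=gt^j$ commutes with $t^8$ and permutes the residue classes modulo $8$.

For odd $j$ it has two cycles of length four on these classes, one through $0$ and one through $4$. On them $y^4$ acts as translation by $4j+4+\gamma(2j)$ and by $4j-4+\gamma(2j+4)$, respectively. Both numbers are $8$ modulo $16$. Hence $y^m=z$.

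For even $j$ we have $y^2(0)\equiv0\pmod8$. So $y^m$ fixes $0$, and it lies in $H$ only if it equals $e$. For $j=2$ it is not $e$, since it translates the odd letters by $2m$. Thus $\theta(e)<n/2=\theta(z)$, and (B) applies. This completes the proof of (3).

\smallskip
\emph{The case $k=2$.} Put $h=n/2=m_2$. By (A), $\theta$ is supported in $\{e,z\}$. We may assume that $g$ commutes with $z$, since otherwise $\theta(z)=0$. Each $y\in gH$ then induces a permutation $\bar y$ of $\Z/h$.

By (A), $y^m=z$ forces $y$ to be an $n$-cycle. If $\bar y$ is an $h$-cycle, then either $y$ is an $n$-cycle, which is odd and has $y^m=z$, or $y$ is a product of two $h$-cycles, which is even and has $y^m=e$. If $\bar y$ is not an $h$-cycle, then $y^m=e$ if and only if the odd parts of all cycle lengths of $\bar y$ divide $m$.

Half of the elements of $gH$ are even. So if all odd numbers less than $h$ divide $m$, then $\theta(e)\geq h\geq\theta(z)$. This proves the second half of (4), and also (1) for $n=4$.

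Suppose instead that $q<h/2$ is odd and $q\nmid m$. Choose an even $g$ commuting with $z$ such that $\bar g=(0,h/2)(q,-q)$; the sign can be adjusted by the transposition $(0,h)$. For odd $j$, the cycle $\bar t^j$ visits these four points in the order $0,\pm q,h/2,\mp q$. The two transpositions thus interlace, and $\bar g\bar t^j$ is again an $h$-cycle. As $gt^j$ is odd, we obtain $\theta(z)=h$. On the other hand $\bar g\bar t^2$ contains the $q$-cycle $(-q,-q+2,\dots,q-2)$, so $\theta(e)<h$. This proves (4).

\smallskip
\emph{The case $n=8$, $m\equiv4\pmod8$.} Keep the notation of the previous case, with $h=4$. We may assume that $\bar g$ is a $4$-cycle. The only other odd element of $\bar g\langle\bar t\rangle$ is $\bar g\bar t^2$, and each element of this coset has two preimages in $gH$. If $\bar g\bar t^2$ is a transposition, then $\theta(z)\leq2\leq\theta(e)$. Otherwise $\bar g^2=\bar t^2$, because a $4$-cycle times a double transposition other than its square is a transposition. Then $\bar g=\bar t^{\pm1}$, and the preimages of $e$ and $\bar t^2$ give $\theta(e)\geq4\geq\theta(z)$.

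\smallskip
\emph{The case $n=8$, $m\equiv2\pmod4$.} Let $y\in gH$ with $e\neq y^m\in H$. We show that $yS$ contains an element $y_0$ with $y_0^2=e$. Then all terms of \eqref{eq:cyclic} equal $1$. It suffices to find such a $y_0$ in $gH$ and to know that $y^2\in H$: for $y=y_0x$ with $x\in H$, the condition $y^2\in H$ gives $y_0\adhit x\in H$, that is, $x\in S$.

By (A), the cycles of $y$ have length $4$ or $8$. So $y^2$ is a power of $y^m$, and $y^2\in\{t^{\pm2},z\}$. In particular $y$ commutes with $z$ and induces a permutation $\bar y$ of $\Z/4$. If $y^2=t^{\pm2}$, then $\bar y=\bar t^{\pm1}$. If $y^2=z$, then $\bar y$ is an involution without fixed points, so it is $\bar t^2$ or $i\mapsto\pm1-i$.

If $\bar y\in\langle\bar t\rangle$, some $y_0\in gH$ has $\bar y_0=e$, and then $y_0^2=e$. Otherwise $gH=g_DH$ for some $D\subset\Z/4$, and $y^2=z$. By \eqref{eq:reflect}, applied in degree two, $D$ has two elements, say $D=\{a,b\}$. Then $(a+b)-D=D$, so $y_0=g_Dt^{a+b}$ has square $e$.
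\end{proof}

\begin{Cor}
All indicators of all simple objects of $\C(\S_n,C_n)$ are nonnegative integers if and only if $n$ is squarefree or $n\in\{4,8\}$.
\end{Cor}
\begin{proof}
For squarefree $n$ no prime is ever critical. If $p^2\mid n$ and $n\notin\{4,8\}$, apply part (2) or (3) of Theorem~\ref{thm:cyclic} with $m=p$.
\end{proof}

\end{document}
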